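# Breadth-First Search in Radio Networks with Nearly Optimal Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that exact breadth-first search (BFS) in a multi-hop radio network without collision detection can be computed with $O(\log^2 n\,(\log\log n)^5)$ energy per device, in polynomial time. Energy $\Omega(\log^2 n)$ is necessary, so this determines the energy complexity of BFS up to a $\mathrm{poly}(\log\log n)$ factor. The best previous bound was an unspecified power of $\log n$. Even for the easier problem of broadcast, the best previous bound was $O(\log^3 n)$.

## 1. Introduction

### Model

We use the model of Chang, Dani, Hayes and Pettie [5]. The network is an unknown connected graph $G=(V,E)$. Its vertices are anonymous and synchronized, have private random bits, and know a bound $n\ge |V|$.

In each time slot a vertex transmits an $O(\log n)$-bit message, listens, or sleeps. A listener receives a message if exactly one of its neighbors transmits. Otherwise it gets no feedback. The *energy* of an algorithm is the largest number of slots in which any one vertex transmits or listens. Local computation is free.

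In the BFS problem, each vertex $v$ knows whether it belongs to a nonempty source set $S$, and must output $d_G(S,v)$.

### Previous results

Let $D$ be the depth of the search.

- Chang, Dani, Hayes and Pettie [5] solved BFS with $2^{O(\sqrt{\log n\log\log n})}$ energy in time $D\cdot 2^{O(\sqrt{\log n\log\log n})}$.
- Dani and Hayes [8] improved this to $\mathrm{polylog}(n)$ energy and $D\cdot\mathrm{polylog}(n)$ time, with unspecified exponents. To our knowledge this is the state of the art; see also the 2026 account in [6]. Ghaffari and Trygub [10] gave a deterministic counterpart in the collision-free sleeping model.
- For broadcast, Chang, Dani, Hayes, He, Li and Pettie [4] proved the bounds $O(\log\Delta\log^2 n)$ and $\Omega(\log\Delta\log n)$, where $\Delta$ is the maximum degree. On general graphs these are $O(\log^3 n)$ and $\Omega(\log^2 n)$.

The authors of [4] asked whether their lower bound can be attained. Chang [3] asked whether BFS has a higher lower bound than broadcast.

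### New results

Fix any constant $\gamma\ge1$.

**Theorem 1.** BFS can be solved with probability at least $1-n^{-\gamma}$, in $n^{O(1)}$ time, with energy
$$O(\log^2 n\,(\log\log n)^5).$$
Within the same bounds, every non-source vertex learns a BFS parent, and a single source can broadcast a message.

**Theorem 2.** Every single-source BFS algorithm with failure probability at most $1/n$ needs $\Omega(\log^2 n)$ energy, even with unbounded time and message size.

Theorem 1 is the main result. It answers both questions above on general graphs without collision detection, up to $\mathrm{poly}(\log\log n)$ factors. Theorem 2 adapts the known broadcast lower bound. It needs its own proof because a vertex can output a correct distance without hearing anything.

The running time in Theorem 1 is a large polynomial, so that algorithm is slower than those of [5, 8]. The same method also gives an explicit exponent in near-linear time.

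**Theorem 3.** Given $D\le n$, all vertices within distance $D$ of $S$ can learn their distances with probability at least $1-n^{-\gamma}$, in $D\cdot\mathrm{polylog}(n)$ time and with $O(\log^4 n\,(\log\log n)^5)$ energy.

### Approach

As in [5, 8], clusters at many scales warn sleeping vertices that the BFS wavefront is approaching. The savings come from four ingredients.

1. We contract $G$ to a cluster graph on which reliable listening costs $O(1)$ energy. This uses the idea of Kowalski and Pelc [11] that a known neighbor can be used to emulate collision detection.
2. We derive the clusters of all scales from one structure, the bunches of Thorup and Zwick [16] (compare Cohen [7]). Random shifts in the style of [12, 13] turn the bunches into fresh low-overlap covers without communication.
3. At each scale, a node checks for warnings at a rate set by the growth of the graph around it. These rates telescope across scales, as in the analysis of [9].
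4. The process that builds the bunches is itself a wave that passes each node only $O(\log n)$ times. It can therefore run under the warning system it is building.

## 2. Preliminaries

Assume that $n$ is large and $|V|\ge2$. Logarithms are base 2. For a sufficiently large constant $C=C(\gamma)$, let

- $L$ be the least power of two that is at least $C\log n$;
- $\lambda$ be the least power of two that is at least $\log L+4$.

"W.h.p." means with probability $1-n^{O(1)}2^{-\Omega(L)}$, with exponents independent of $C$. Every algorithm follows a fixed timetable. A vertex halts if it reaches the claimed energy bound, so it suffices to prove energy bounds w.h.p.

### Identifiers and random tapes

Let $N$ be the least power of two that is at least $n^{2\gamma+7}$. Each vertex picks a uniform ID in $[N]$. The IDs are distinct except with probability $n^2/N$, and our analysis conditions on this.

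We describe the algorithms using a public table of $N$ independent random strings. A vertex takes all its further random bits from the row indexed by its ID, called its *tape*. Thus anyone who knows an ID can read the corresponding tape.

The public randomness is removed by Newman's argument [14]. Suppose the failure probability with a random table is at most $n^{-\gamma-1}$. For a fixed input, let $f$ be the failure probability over the choice of IDs, as a function of the table. Changing one row changes $f$ by at most $n/N$. McDiarmid's inequality gives
$$\Pr[f>2n^{-\gamma-1}]\le\exp(-2n^{-2\gamma-4}N)\le e^{-2n^3}.$$
There are at most $n2^{n^2+n}$ inputs $(G,S)$, so some table is good for all of them. Every vertex computes the lexicographically first such table. This is our only use of superpolynomial local computation.

### Channels and decay

To run an operation on *channels*, we run one copy of it for each label in a polynomial-size set, in disjoint time intervals. A vertex pays only for the copies in which it takes part. For example, a vertex can *post* a message on the channel of its own ID. A neighbor that knows this ID can *read* the message at cost 1.

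A *decay trial* [2] has $L$ slots. Each sender picks at most one slot, choosing slot $i$ with probability $2^{-i}$, and transmits in it. A listener listens in all slots in which it does not transmit.

Suppose a listener has $k\ge1$ sending neighbors, and let $2k\le2^i<4k$. Exactly one of them picks slot $i$ with probability at least $1/8$. So the listener receives a message with probability at least $1/16$, even if it is also a sender.

A *local broadcast* consists of $L$ decay trials. W.h.p., every listener with a sending neighbor receives a message. Sending costs $O(L)$ and listening costs $O(L^2)$.

### Two probability estimates

A *geometric* variable $g$ satisfies $\Pr[g\ge k]=2^{-k}$ for integers $k\ge0$. Its *$M$-capped* version is $\min(g,M)$. The following is a capped form of a lemma from [12].

**Lemma 4.** Let $s\in\{1,2\}$ and $m\le2^{M-s-1}$. Let $a_1,\dots,a_m$ be reals, and let $g_1,\dots,g_m$ be independent $M$-capped geometric variables. Let $Z$ count the indices $i$ with $a_i+g_i\ge\max_j(a_j+g_j)-s$. Then for every integer $k\ge 0$,
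$$\Pr[Z>k]\le2(7/8)^{k/2}.$$

*Proof.* We may assume $1\le k<m$. Let $Y$ count the indices with $g_i\ge M-s$. A union bound gives $\Pr[Y\ge k/2]\le(m2^{s-M})^{\lceil k/2\rceil}\le2^{-k/2}$.

Sort the values $a_i+g_i$ in decreasing order, breaking ties by index. Condition on the set $I$ of the first $k$ indices and on all $g_i$ with $i\notin I$. Let $y$ be the largest value outside $I$. The variables $g_i$ with $i\in I$ remain independent. Each is conditioned only on $g_i\ge\theta_i$, for some integer $\theta_i\ge0$ with $a_i+\theta_i\ge y$.

If at least $k/2$ of these thresholds are at least $M-s$, then $Y\ge k/2$. Otherwise, more than $k/2$ indices independently have probability $2^{-s-1}\ge1/8$ of satisfying $g_i\ge\theta_i+s+1$. Any such event makes the maximum exceed $y+s$, which forces $Z\le k$. ∎

We also use a standard tail bound. Let $Z_\omega\ge 0$ be independent variables with the tail in Lemma 4, and let $m_\omega\in[0,m^*]$ be fixed weights. Then w.h.p.
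$$\sum_\omega m_\omega Z_\omega=O\Big(\sum_\omega m_\omega+m^*L\Big).\tag{1}$$
Indeed, there is a constant $\theta_0>0$ with $\mathbb E e^{\theta Z_\omega}\le e^{O(\theta)}$ for $0\le\theta\le\theta_0$. Now apply Markov's inequality to $\exp(\theta_0\sum m_\omega Z_\omega/m^*)$.

## 3. A cluster graph with cheap listening

The preprocessing in this section succeeds w.h.p. and costs $O(L^2)$ energy.

### 3.1 Beeping in $G$

All vertices send their IDs and listen in $L$ decay trials, remembering which slots they chose. A vertex is *lucky* in trial $i$ if it receives a message. It then remembers the first slot of that trial in which this happened. W.h.p., every vertex is lucky in at least $L/32$ trials. Let $p(v)$ be the first neighbor that $v$ hears.

Given a set of participants and a subset $X$ of them, $\mathsf{Test}(i,X)$ is the following operation.

- Vertices of $X$ transmit "alert" in all $L$ slots.
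- Every other participant transmits "quiet" in the slot it chose in trial $i$. If it was lucky in trial $i$, it also listens in its remembered slot.

Suppose $v\notin X$ is lucky in trial $i$ and all its neighbors participate. Then $v$ hears "quiet" if and only if it has no neighbor in $X$. The cost is $L$ for vertices of $X$, and at most 2 for other participants.

$\mathsf{Beep}(X)$ runs all $L$ tests. Every participant outside $X$ whose neighbors all participate learns whether it has a neighbor in $X$. The cost is $L^2$ for vertices of $X$, and $O(L)$ for the others.

### 3.2 Clusters

We first run the clustering of [13]. Each vertex $v$ draws an $L$-capped geometric variable $g(v)$. For $t=0,\dots,L$:

1. Each unreached vertex with $L-g(v)=t$ becomes a root, reached at time $t$.
2. All vertices run $\mathsf{Beep}(X_t)$, where $X_t$ is the set reached at time $t$.
3. Each unreached vertex with a neighbor in $X_t$ listens to a local broadcast from $X_t$. It adopts a sender as its parent, and is reached at time $t+1$.

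Each vertex beeps once and listens to at most one local broadcast, so the cost is $O(L^2)$. The resulting trees have depth at most $L$.

Vertex $v$ is reached at time $\min_c(L-g(c)+d_G(c,v))$, and its root attains this minimum. The root of any neighbor of $v$ comes within 2 of this minimum. By Lemma 4, w.h.p. every closed neighborhood meets at most $L$ trees.

Next we eliminate one-vertex trees. A vertex can learn whether it has a child, and the ID of one child, through a local broadcast by its children on the channel of its ID. We do this before, between and after two passes:

- In pass 1, each singleton $v$ with $\mathrm{ID}(p(v))>\mathrm{ID}(v)$ adopts $p(v)$ as its parent.
- In pass 2, each remaining singleton adopts $p(v)$. Such a vertex has $\mathrm{ID}(p(v))<\mathrm{ID}(v)$.

Assign the original tree edges to pass 0. A singleton has no children when its pass begins, so pass numbers never increase along parent pointers. Within pass 1 or pass 2, IDs are strictly monotone along the pointers. Hence there are no cycles.

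The map $p$ is independent of the IDs. So the first $L$ vertices of $v,p(v),p(p(v)),\dots$ have strictly monotone IDs with probability at most $2/L!$. Thus w.h.p. all trees have depth at most $3L$.

Call the final trees *clusters*. Each has at least two vertices, and every closed neighborhood still meets at most $L$ of them. In $3L$ rounds of reading from parents, all vertices learn their depth and their root's ID. A cluster uses the ID and tape of its root.

### 3.3 Contacts

Each vertex $v$ now learns one neighbor, called a *contact*, in every other cluster adjacent to $v$.

For $i=1,\dots,L$, each cluster takes a fresh uniform color in $[2L]$ from its tape. For each color $\chi$, let $X_\chi$ be the set of vertices whose cluster has that color. All vertices run $\mathsf{Test}(i,X_\chi)$. Then $X_\chi$ performs a local broadcast of vertex and cluster IDs.

Vertex $v$ listens to this broadcast if the test revealed a neighbor of color $\chi$ and no cluster already known to $v$, including its own, has color $\chi$. It stops listening at the first message, which gives it a contact in a new cluster.

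Fix a cluster adjacent to $v$. In each round, with probability at least $1/2$, its color is unique among the clusters meeting the closed neighborhood of $v$. Since $v$ is lucky in at least $L/32$ rounds, it finds this cluster w.h.p.

Tests and sending cost $O(L)$ per round. Vertex $v$ has at most $L$ successful decay trials, and each trial to which it listens succeeds with probability at least $1/16$. So w.h.p. it listens to $O(L)$ trials. The total cost is $O(L^2)$.

### 3.4 Constant-cost operations

The *helper* $\eta(v)$ of a non-root vertex is its parent. The helper of a root is its known child. Each vertex reads the helper IDs of its parent and of its contacts.

An *alert round* has one slot for each ID.

- A vertex *serves* by transmitting "quiet" in its own slot.
- A vertex *alerts* a neighbor $v$ by transmitting "alert" in the slot of $\eta(v)$. This overrides "quiet".
- Vertex $v$ *listens* in the slot of $\eta(v)$.

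Suppose $\eta(v)$ serves. If $v$ is alerted, it does not hear "quiet". Conversely, if $v$ does not hear "quiet", then some vertex with the same helper was alerted, and that vertex lies in the cluster of $v$. Vertices will alert only their parents and contacts, so no vertex transmits in its own listening slot.

Let $H$ be the graph obtained by contracting the clusters. We call its vertices *nodes*, and keep the word *vertex* for $G$. All vertices of a node store the node's state. The cost to a node is the largest cost to one of its vertices. The following operations are error-free, and any set of nodes can perform them simultaneously.

**OR.** A node computes the OR of bits held by its vertices at cost $O(1)$. For $k=3L,\dots,1$, run an alert round in which:

- vertices at depths $k-2$ and $k$ serve;
- vertices at depth $k$ that hold 1 alert their parents;
- vertices at depth $k-1$ listen, and set their bit to 1 unless they hear "quiet".

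The root now holds the OR, which is passed down one layer at a time by posting and reading.

**Signal.** A node *listens* by having all its vertices serve and listen in an alert round, followed by an OR. At cost $O(1)$, it learns whether any of its vertices was alerted. A node $y$ *signals* a neighbor $x$ by having each of its vertices with a contact in $x$ alert that contact. This costs $O(1)$. Signalling all neighbors at once costs $O(L)$.

**Read.** A node posts a bit by having all its vertices post it. A neighboring node reads the bit through its contacts and takes an OR. Both pay $O(1)$. A missing post is read as 0.

## 4. Bunches and waves

From now on, $d$ is distance in $H$, and $B(\cdot,R)$ is the ball of radius $R$ in $H$ around a node or a set.

Each node $c$ has a *rank* $r(c)$, an $(L-1)$-capped geometric variable taken from its tape. Define
$$h_v(t)=\max_{c\in B(v,t)}r(c),\qquad \Lambda(v)=\{c:\ r(c)=h_v(d(v,c))\}.$$
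The set $\Lambda(v)$ is the *bunch* of $v$. It contains every node of maximum rank in any ball around $v$, and in particular $v$ itself.

**Lemma 5.**

(a) W.h.p., $|\Lambda(v)|\le4L$ for all $v$.

(b) If $c\in\Lambda(v)$ and $x$ lies on a shortest path from $v$ to $c$, then $c\in\Lambda(x)$.

(c) If $c\in\Lambda(u)$, $d(u,c)=t$ and $d(u,v)\le R$, then some $c'\in\Lambda(v)$ has $|d(v,c')-t|\le R$.

*Proof.* (a) Consider the uncapped ranks, which w.h.p. are all below $L-1$. Reveal them in order of distance from $v$. Every member of $\Lambda(v)$ matches or exceeds the running maximum. Given that a rank does so, it exceeds the maximum with probability $1/2$. So w.h.p. $4L$ such occurrences would raise the maximum at least $L$ times, which is impossible.

(b) This follows from $B(x,d(x,c))\subseteq B(v,d(v,c))$.

(c) If $t\le R$, take $c'=v$. If $c\in\Lambda(v)$, take $c'=c$. Otherwise let $c'$ have maximum rank in $B(v,d(v,c))$. Then $r(c')>r(c)=h_u(t)\ge h_v(t-R)$. Hence $t-R<d(v,c')\le d(v,c)\le t+R$. ∎

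We fix ranks satisfying (a). A node $v$ *knows its bunch up to radius $t$* if, for every $c\in\Lambda(v)$ with $d(v,c)\le t$, it knows:

- the ID of $c$ and the distance $d(v,c)$;
- if $c\neq v$, a neighbor $\pi(v,c)$ on a shortest path to $c$.

This information determines $h_v(t')$ for all $t'\le t$.

A *wave* is a sequence $W_0,\dots,W_n$ of node sets with two properties.

- **(W1)** $W_{t+1}\subseteq B(W_t,1)$.
- **(W2)** For every node $v$ and integer $R\ge1$, the set $\{t:W_t\cap B(v,R)\ne\emptyset\}$ can be covered by $O(L)$ intervals of length $R$.

We use two waves.

The **bunch wave** is $W_t=\{v:\ d(v,c)=t\text{ for some }c\in\Lambda(v)\}$. Lemma 5(b) gives (W1). Lemma 5(a) and (c) give (W2).

The **BFS wave** lets $W_t$ be the set of nodes containing a vertex at $G$-distance exactly $t$ from $S$. Property (W1) is immediate. If $W_t$ meets $B(v,R)$, then $t$ is within $(6L+1)(R+1)$ of the $G$-distance from $S$ to the root of $v$. This gives (W2).

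## 5. The wake-up protocol

**Proposition 6.** Fix a wave. Suppose that at the start of each step $t$, every node knows whether it belongs to $W_t$, and knows its bunch up to radius $t$. There is a protocol, run at the start of each step, after which every node knows whether it lies in $B(W_t,1)$ and whether it lies in $B(W_t,2)$. It takes polynomial time. W.h.p., its total cost over all steps is $O(L^2\lambda^4\log\lambda)$ per node.

### 5.1 Levels and periods

For $j\ge-1$ put
$$R_j=8\lambda L\,2^j,\qquad A_j=8\lambda R_j.$$
At step $t$, the *top level* $J=J(t)$ is the largest $j\ge0$ with $4A_j\le t$. If there is none, put $J=-1$.

For $0\le j\le J$, let $\rho_j(v)$ be the least element of $\{1,2,4,\dots\}$ that is strictly greater than $h_v(4A_j)-h_v(R_j)$. Thus $1\le\rho_j(v)\le L$. Define the *period* of $v$ at level $j$ by
$$\sigma_j(v)=\min_{j\le i\le J}\frac{R_i}{4\lambda\rho_i(v)}.$$
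Node $v$ can compute its periods at step $t$. They depend on $t$ only through $J$, and $\sigma_j(v)\le\sigma_{j+1}(v)$. Moreover, $\sigma_j(v)$ belongs to
$$P_j=\{\text{powers of two in }[2^{j+1},\,2^{j+1}L]\}.$$
We have $|P_j|\le\lambda$, and every element of $P_j$ divides $R_j$, hence also $A_j$.

Put $k=\log(32\lambda)$, so that $4A_j=R_{j+k}$. Telescoping gives
$$\sum_{j=0}^{J(n)}\rho_j(v)\le\sum_{j=0}^{J(n)}\Big(1+2\big(h_v(R_{j+k})-h_v(R_j)\big)\Big)=O(L\log\lambda).\tag{2}$$

### 5.2 Spreading a warning

The *level-$j$ epoch* of step $t$ is $e=\lfloor t/A_j\rfloor$. For each triple $\omega=(j,\tau,e)$ with $\tau\in P_j$, every node $c$ has a fresh $\lambda$-capped geometric *shift* $g_\omega(c)$ on its tape. Define the score
$$s_x(c)=4\lambda\tau\,r(c)+2\tau\,g_\omega(c)-d(x,c).$$

The *candidates* of $x$ are the nodes $c\in\Lambda(x)$ with $d(x,c)\le2A_j$. Node $x$ *joins* every candidate whose score is within $2\tau$ of the best candidate score. This needs no communication.

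Let $Z_\omega(x)$ be the number of candidates that $x$ joins. There are at most $4L\le2^{\lambda-2}$ candidates. After dividing scores by $2\tau$, Lemma 4 applies to $Z_\omega(x)$ with $s=1$. For fixed $x$, these variables are independent across triples $\omega$.

The operation $\mathsf{Spread}(j,\tau)$ uses the current epoch. It is run by a set of participants, some of which are *seeds*. For each $c$, the participants that joined $c$ do the following on channel $c$.

1. For $k=2A_j,\dots,1$, each such node $x$ at distance $k$ from $c$ signals $\pi(x,c)$ if $x$ is a seed or was signalled on this channel. Those at distance $k-1$ listen.
2. Node $c$, if it takes part, is *reached* if it is a seed or was signalled. For $k=1,\dots,2A_j$, each such node $x$ at distance $k$ reads whether $\pi(x,c)$ was reached on this channel. If so, $x$ is reached.

The cost to a participant $x$ is $O(Z_\omega(x))$. Every reached node is within distance $4A_j$ of a seed.

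Nearby nodes may have very different periods. The next lemma shows that around every node there is a suitable tree whose members all accept a common period.

**Lemma 7.** Fix a step $t$, a node $u$, and a level $0\le j\le J(t)$. There are a radius $a_j\in[A_j/2,A_j]$, a period $\tau_j\in P_j$, and a node set $T_j$ such that:

(a) $\tau_j=\max_{x\in B(u,a_j)}\sigma_j(x)$, and $\sigma_j(x)\le\tau_j$ for all $x\in T_j$.

(b) $B(u,\tau_j)\subseteq T_j\subseteq B(u,A_j)$.

(c) Consider any call to $\mathsf{Spread}(j,\tau_j)$ in the level-$j$ epoch of $t$. If all of $T_j$ participates and $T_j$ contains a seed, then all of $T_j$ is reached.

(d) In such a call, every candidate joined by a neighbor of a node $x\in T_j$ belongs to $\Lambda(x)$.

*Proof.* Write $R=R_j$ and $A=A_j$.

*Choosing the period.* The function $a\mapsto\max_{x\in B(u,a)}\sigma_j(x)$ is nondecreasing and takes at most $\lambda$ values. It therefore agrees at two consecutive radii among the $\lambda+1$ radii
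$$A/2,\ A/2+4R,\ \dots,\ A.$$
Call these radii $a$ and $a+4R$, and call the common value $\tau$. Set $a_j=a$ and $\tau_j=\tau$. Choose $w\in B(u,a)$ with $\sigma_j(w)=\tau$. By the definition of $\sigma_j$, we have $4\lambda\tau\rho_j(w)\le R$.

*Describing the joined candidates.* Use the scores of the triple $(j,\tau,\lfloor t/A\rfloor)$. Put $U=B(w,4A)$. Call $c\in U$ *good for $x$* if
$$s_x(c)\ge\max_{c'\in U}s_x(c')-2\tau.$$
Let $c^*$ have maximum rank in $B(w,R)$. Every $c\in U$ satisfies $r(c)-r(c^*)\le\rho_j(w)-1$. If $c$ is good for $x$, comparing its score with that of $c^*$ gives
$$d(x,c)\le d(x,c^*)+4\lambda\tau(\rho_j(w)-1)+2\lambda\tau+2\tau\le d(x,w)+2R.\tag{3}$$

Now let $x\in B(u,A+1)$. Since $a\le A-4R$, we have $d(x,w)\le2A-4R+1$. Hence $B(x,2A)\subseteq U$. If $c$ is good for $x$, then (3) gives $d(x,c)+2\le2A$. Furthermore,
$$\text{no node in }B\big(x,\,d(x,c)+2\big)\text{ has rank greater than }r(c).\tag{4}$$
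Such a node would lie in $U$, and its score would exceed $s_x(c)$ by at least $4\lambda\tau-2\lambda\tau-2>2\tau$.

So every node that is good for $x$ is a candidate of $x$, and every candidate lies in $U$. The best candidate score is therefore the best score in $U$. It follows that $x$ joins exactly the nodes that are good for it. By (4), these nodes also belong to the bunch of every neighbor of $x$. This proves (d) once (b) is established.

*Constructing the tree.* Let $c$ maximize $s_u$ over $U$. By (3), $d(u,c)\le a+2R$. Each score changes by at most 1 along an edge, so $c$ is good for every $y\in B(u,\tau)$.

Let $T_j$ be the union of the paths from these nodes $y$ to $c$ along the pointers $\pi(\cdot,c)$. The paths exist by Lemma 5(b). If $x$ lies on the path from $y$, then
$$d(u,x)\le\tau+d(y,c)\le2\tau+a+2R\le a+4R\le A.$$
This proves (a) and (b).

Moving from $y$ to $x$ raises the score of $c$ by exactly $d(y,x)$, and raises every other score by at most that much. So $c$ is good for $x$, and $x$ joins $c$. Thus $T_j$ is a tree rooted at $c$, all of whose nodes join $c$. This proves (c). ∎

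### 5.3 The protocol

At step $t$, every node is *$J(t)$-awake*. For $j=J(t),\dots,0$ in decreasing order, and for each $\tau\in P_j$ that divides $t$, we run the following poll.

> **Poll $(j,\tau)$.** The participants are the $j$-awake nodes $v$ with $\sigma_j(v)\le\tau$.
>
> 1. Run $\mathsf{Spread}(j,\tau)$. The seeds are the participants in $W_t$.
> 2. For each $0\le i<j$ with $A_i\ge\tau$, and each $\tau'\in P_i$, run $\mathsf{Spread}(i,\tau')$. The seeds are the nodes reached in part 1.
>
> Every node reached in either part is $(j-1)$-awake during steps $t,\dots,t+\tau-1$.

After the polls, the $(-1)$-awake nodes listen in two signal rounds. In the first, the nodes of $W_t$ signal all their neighbors. In the second, the nodes signalled in the first round do the same.

### 5.4 Correctness

It suffices to show that, for each $u\in W_t$, all of $B(u,2)$ is $(-1)$-awake at step $t$. The two signal rounds then identify $B(W_t,1)$ and $B(W_t,2)$, and a node that sleeps through them knows it is in neither set.

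This is trivial if $J=J(t)=-1$. Otherwise apply Lemma 7 to $t$ and $u$ at every level, and put
$$t_j=\tau_j\lfloor t/\tau_j\rfloor,\qquad Q_j=T_0\cup\dots\cup T_j.$$

Since $a_j\le a_{j+1}$ and $\sigma_j\le\sigma_{j+1}$, Lemma 7(a) gives $\tau_j\le\tau_{j+1}$. These are powers of two, so
$$t_{j+1}\le t_j\le t<t_{j+1}+\tau_{j+1}.\tag{5}$$
Also, $\tau_j$ divides $4A_J$ and $4A_J\le t$. Hence $t_j\ge4A_J$, so the top level and all periods at step $t_j$ are the same as at step $t$.

**Claim.** Every node of $Q_j$ is reached in poll $(j,\tau_j)$ at step $t_j$.

We use downward induction on $j$. All of $Q_j$ is $j$-awake at this poll. For $j=J$ this holds by definition. For $j<J$ it follows from the induction hypothesis, (5), and $Q_j\subseteq Q_{j+1}$.

For $i<j$ we have $T_i\subseteq B(u,A_i)\subseteq B(u,a_j)$. So Lemma 7(a) gives $\sigma_j\le\tau_j$ throughout $Q_j$, and all of $Q_j$ participates.

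By (W1), the set $W_{t_j}$ meets $B(u,t-t_j)\subseteq T_j$. Since $\tau_j$ divides $A_j$, steps $t_j$ and $t$ are in the same level-$j$ epoch. By Lemma 7(c), part 1 reaches all of $T_j$, including $u$.

Now consider $i<j$.

- If $A_i<\tau_j$, then $T_i\subseteq B(u,\tau_j)\subseteq T_j$, so $T_i$ has been reached.
- Otherwise $\tau_j$ divides $A_i$, so $t_j$ and $t$ are in the same level-$i$ epoch. Part 2 runs $\mathsf{Spread}(i,\tau_i)$ with $u\in T_i$ as a seed, and reaches all of $T_i$.

This proves the claim. Since $\tau_0\ge2$, we have $B(u,2)\subseteq Q_0$. By the claim, these nodes are $(-1)$-awake at step $t$.

### 5.5 Energy

Fix a node $v$. A poll at level $j+1$ reaches only nodes within distance $4A_{j+1}+4A_j=12A_j$ of the current wave set. It wakes them for at most $A_j$ steps. So $v$ can be $j$-awake only at steps in
$$I_j=\{t:\ t<8A_j\}\ \cup\ \{t:\ W_{t'}\cap B(v,12A_j)\ne\emptyset\text{ for some }t'\in[t-A_j,t]\}.$$
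The first set accounts for the steps at which $j$ is the top level. By (W2), $I_j$ is covered by $O(L)$ intervals of length $A_j$. It does not depend on the shifts.

*Signal rounds.* Node $v$ listens in $O(LA_{-1})=O(L^2\lambda^2)$ steps, at cost $O(1)$ each. By (W2), it signals in $O(L)$ steps, at cost $O(L)$ each.

*Number of polls.* Call a poll $(j,\tau)$ at step $t$ *eligible* if $t\in I_j$ and $\tau\ge\sigma_j(v)$. Node $v$ takes part only in eligible polls. Let $\sigma_j^*$ be the smallest value of $\sigma_j(v)$ over all steps. Summing a geometric series over $\tau$, there are $O(LA_j/\sigma_j^*)$ eligible polls at level $j$. By definition,
$$\frac{A_j}{\sigma_j^*}\le32\lambda^2\sum_{i=j}^{J(n)}2^{j-i}\rho_i(v).$$
Summing over $j$ and using (2), there are $O(L^2\lambda^2\log\lambda)$ eligible polls in all.

*Calls per poll.* If poll $(j,\tau)$ calls $\mathsf{Spread}$ at level $i$, then $64\lambda^2L2^i=A_i\ge\tau\ge2^{j+1}$. Hence $j-i=O(\lambda)$. Since $|P_i|\le\lambda$, each poll makes $O(\lambda^2)$ calls.

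*Cost of the calls.* Let $m_\omega$ be the number of calls in eligible polls that use the triple $\omega=(i,\tau',e)$. These numbers do not depend on the shifts, and we have shown that
$$\sum_\omega m_\omega=O(L^2\lambda^4\log\lambda).$$
A poll uses $\omega$ at most once. To use it, the poll must lie in a fixed epoch of length $A_i$, have level at least $i$, and have a period dividing $A_i$. Therefore
$$m_\omega\le\sum_{j\ge i}\sum_{\tau\in P_j}\frac{A_i}{\tau}=O(\lambda^2L).$$
The polls cost $v$ at most $O(\sum_\omega m_\omega Z_\omega(v))$. By (1), w.h.p. this is $O(L^2\lambda^4\log\lambda)$.

There are polynomially many operations, each taking polynomially many slots. This completes the proof of Proposition 6. ∎

## 6. Proof of Theorem 1

After the preprocessing of Section 3, we run the bunch wave and then the BFS wave. Both are determined by $G$, $S$, the clusters and the ranks. They are therefore independent of the shifts, and Proposition 6 applies to each.

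### 6.1 Building the bunches

Every node initially knows its bunch up to radius 0. Suppose all nodes know their bunches up to radius $t$. They then know whether they belong to $W_t$, so they can run step $t$ of the wake-up protocol. We show how to extend the bunches to radius $t+1$.

Each $y\in W_t$ *offers* the members of $\Lambda(y)$ at distance exactly $t$. All of these have rank $h_y(t)$. For $x\in B(W_t,1)$, let $r^*$ be the largest rank offered by a neighbor of $x$, or $-1$ if there is no offer.

By Lemma 5(b), every member of $\Lambda(x)$ at distance $t+1$ is offered by a neighbor of $x$. Every node offered by a neighbor is within distance $t+1$ of $x$. Hence
$$h_x(t+1)=\max(h_x(t),r^*).$$
If $r^*<h_x(t)$, then $x$ has no new entries. Otherwise, all offered nodes of rank $r^*$ belong to $\Lambda(x)$. Those that $x$ has not yet stored are exactly its entries at distance $t+1$, and any neighbor offering such a node $c$ can serve as $\pi(x,c)$.

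**Finding $r^*$.** Node $x$ performs a binary search with $O(\lambda)$ rounds. In each round, its vertices post a threshold. Each vertex of a node $y\in W_t$ reads the thresholds of its contacts, and alerts those whose threshold is at most $h_y(t)$. Node $x$ listens.

A round costs $O(L)$. By (W2), each node lies in $B(W_t,1)$ for only $O(L)$ steps. So these searches cost $O(L^2\lambda)$ in total.

**Collecting the offers.** If $r^*\ge h_x(t)$, the vertices of $x$ post $r^*$. A vertex is a *supplier* for $x$ if it has a contact in $x$ and its own node offers nodes of rank $r^*$. Repeat the following.

1. Each supplier with an offer that $x$ has not yet announced in this step alerts its contact in $x$. The other suppliers drop out. Node $x$ listens, and stops if there is no alert.
2. Each remaining supplier picks an unannounced offer $c$. It sends the IDs of $c$ and of its own node in one decay trial, on its contact's channel. Every vertex of $x$ listens on its own channel.
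3. Node $x$ finds the largest message received by its vertices, if any, one bit at a time using $O(\log n)$ ORs. Its vertices post this message, thereby *announcing* the offer in it. The suppliers read the announcement.

An iteration costs $O(L)$ for $x$, and $O(1)$ for each supplier. Every iteration that passes part 1 announces a new offer with probability at least $1/16$.

An announced node $c$ belongs to $\Lambda(x)$, and can be announced only at steps $t$ with $|t-d(x,c)|\le1$. So $x$ makes at most $12L$ announcements over the entire wave. W.h.p. it performs $O(L)$ iterations in total, including the last iteration of each of its $O(L)$ steps. In particular, reserving time for $O(L)$ iterations in every step suffices.

Collecting therefore costs $O(L^2)$. A vertex supplies at most $L$ nodes, each for $O(L)$ iterations in total, so supplying also costs $O(L^2)$.

After steps $0,\dots,n-1$, all bunches are known.

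### 6.2 The search

Let $F_t=\{v\in V:d_G(S,v)=t\}$. One OR tells each node whether it belongs to $W_0$. At step $t$, after the wake-up protocol:

1. The vertices in nodes of $B(W_t,2)$ run $\mathsf{Beep}(F_t)$.
2. Each unlabelled vertex in a node of $B(W_t,1)$ that detects a neighbor in $F_t$ takes the label $t+1$. It listens to a local broadcast from $F_t$ to obtain a parent and, if required, the broadcast message.
3. Each node of $B(W_t,1)$ uses an OR to learn whether it belongs to $W_{t+1}$.

Every vertex of $F_{t+1}$ lies in a node of $B(W_t,1)$. All neighbors of vertices in these nodes participate in the beep. So by induction all labels are correct.

By (W2), a vertex participates in $O(L)$ steps, each with a basic cost of $O(L)$. In addition, it beeps once, sends one local broadcast, and listens to at most one. The total is $O(L^2)$.

The two uses of Proposition 6 dominate the energy, which is
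$$O(L^2\lambda^4\log\lambda)=O(\log^2n\,(\log\log n)^5).$$
The time is polynomial. Choosing $C$ large and fixing the table as in Section 2 proves Theorem 1. ∎

## 7. Proof of Theorem 3

Take $H=G$, skip Section 3, and run each wave for $D$ steps. This is enough because step $t$ uses bunches only up to radius $t$. We replace the operations of Section 3 by faster ones.

In a *keyed broadcast*, every message contains a vertex ID as its key. The following is repeated $L$ times. Each key is hashed to one of $8L$ channels, using fresh bits from that vertex's tape. On each channel we run a decay trial, in which every vertex with a message hashed there sends one such message.

Suppose a listener's neighbors use at most $4L$ distinct keys. In each repetition, a given one of these keys shares its channel with none of the others with probability at least $1/2$. So w.h.p. a listener that follows this key receives a message with it. A keyed broadcast takes $O(L^3)$ time. Sending or following one key costs $O(L^2)$ energy.

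**Wake-up.** Implement each layer of each pass of $\mathsf{Spread}$ by one keyed broadcast, using $c$ as the key in place of channel $c$. A node accepts the signal for $c$ from any neighbor in the appropriate layer.

Every reached node is still within distance $4A_j$ of a seed. By Lemmas 7(d) and 5(a), the neighbors of a node in $T_j$ use at most $4L$ keys. So Lemma 7(c) holds w.h.p. Implement the two final signal rounds by local broadcasts. The proof of Proposition 6 now applies with an additional energy factor of $O(L^2)$.

**Bunches.** In each step, run one local broadcast for each rank value to determine $r^*$. Then send the offers in one keyed broadcast for each rank value, keyed by the offered node. If $r^*\ge h_x(t)$, node $x$ listens on all channels of the broadcast for $r^*$. The keys its neighbors use there belong to $\Lambda(x)$, so w.h.p. it receives all of them. This costs $O(L^3)$ in each of $O(L)$ steps.

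**Search.** A BFS step is one local broadcast from $F_t$ to $B(W_t,1)$.

The total energy is $O(L^4\lambda^4\log\lambda)$. For the time, there are $O(D/2^j)$ polls at level $j$, each taking $O(\lambda^2A_jL^3)$ slots. We have $A_j/2^j=64\lambda^2L$, and there are $O(\log n)$ levels. All other work takes $\mathrm{polylog}(n)$ slots per step. So the time is $D\cdot\mathrm{polylog}(n)$. ∎

## 8. Proof of Theorem 2

The argument follows the approach of the radio lower bounds in [1, 4, 15]. Suppose every vertex uses at most $E$ energy.

**The instance.** Choose $k$ uniformly from the set $K$ of powers of two in $[\sqrt n,n/8]$. Take a source $s$ and two further vertices $a$ and $b$. Add a layer of *middle* vertices adjacent to exactly $s$ and $a$, and a second layer adjacent to exactly $a$ and $b$. The layer sizes are independent Poisson variables with mean $k$.

Except with probability $e^{-\Omega(\sqrt n)}$, the graph is connected and has at most $n$ vertices. The correct outputs of $a$ and $b$ are then 2 and 4.

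**Silent executions.** Fix the random bits of $s,a,b$, and consider their behavior if they never receive a message. There are $m\le3E$ *occasions*, meaning pairs (vertex, slot) at which one of them listens.

Given this behavior, the actions of a middle vertex depend only on its layer and its own random bits. It *hits* an occasion if it is adjacent to that listener and transmits in that slot. Its *type* is the set of occasions it hits. The numbers of middle vertices of the different types are independent Poisson variables with means $k\mu(\text{type})$, where the measure $\mu$ does not depend on $k$.

Let $\mathcal S$ be the event that no occasion is hit exactly once. On $\mathcal S$, induction over time shows that $s,a,b$ indeed receive nothing.

**The probability of silence.** Order the occasions greedily. Given $o_1,\dots,o_{i-1}$, choose $o_i$ among the remaining occasions to minimize the $\mu$-mass of the types that contain it and avoid $o_1,\dots,o_{i-1}$. Call this minimum $q_i$, and put $q_i^*=\max_{j\le i}q_j$. For a given $k$, let $i_0$ be the number of indices with $kq_i^*\le1$.

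The probability that none of $o_1,\dots,o_{i_0}$ is hit is
$$\exp\Big(-k\sum_{i\le i_0}q_i\Big)\ge\exp\Big(-\sum_{i\le i_0}kq_i^*\Big).$$

For $i>i_0$, we have $q_i^*=q_j$ for some $i_0<j\le i$. By the greedy choice of $o_j$, the types that contain $o_i$ and avoid $o_1,\dots,o_{i_0}$ have mass at least $q_i^*$. Consider the event that at least two vertices have such types. These events, for $i>i_0$, are increasing in the independent type counts. They are also jointly independent of the event that none of $o_1,\dots,o_{i_0}$ is hit. Harris's inequality gives
$$\Pr[\mathcal S\mid k]\ge\exp\Big(-\sum_{i=1}^m\varphi(kq_i^*)\Big),\qquad
\varphi(x)=\begin{cases}x,&x\le1,\\-\ln\Pr[\mathrm{Poisson}(x)\ge2],&x>1.\end{cases}$$

The function $\varphi$ is bounded, is linear near 0, and decays exponentially. So $\sum_{k\in K}\varphi(kq)=O(1)$, uniformly in $q\ge0$. Since $|K|=\Omega(\log n)$, Jensen's inequality gives
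$$\Pr[\mathcal S]\ge e^{-O(E/\log n)}$$
for every fixed choice of the random bits of $s,a,b$.

**Conclusion.** If $a$ and $b$ receive nothing, their outputs are the same function of their independent random bits. With probability at least $3/4$ over these bits, that pair of outputs is not $(2,4)$. Therefore
$$\frac1n+e^{-\Omega(\sqrt n)}\ge\frac34\,e^{-O(E/\log n)},$$
which forces $E=\Omega(\log^2n)$. ∎

## References

1. N. Alon, A. Bar-Noy, N. Linial, D. Peleg. A lower bound for radio broadcast. *JCSS* 43(2), 1991.
2. R. Bar-Yehuda, O. Goldreich, A. Itai. On the time-complexity of broadcast in multi-hop radio networks. *JCSS* 45(1), 1992.
3. Y.-J. Chang. The energy complexity of diameter and minimum cut computation in bounded-genus networks. arXiv:1805.04071.
4. Y.-J. Chang, V. Dani, T. P. Hayes, Q. He, W. Li, S. Pettie. The energy complexity of broadcast. *PODC* 2018. arXiv:1710.01800.
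5. Y.-J. Chang, V. Dani, T. P. Hayes, S. Pettie. The energy complexity of BFS in radio networks. *PODC* 2020. arXiv:2007.09816.
6. Y.-J. Chang, Y. Z. Guan. Energy-efficient aggregation and minimum-degree spanning trees in radio networks. arXiv:2605.30546, 2026.
7. E. Cohen. Size-estimation framework with applications to transitive closure and reachability. *JCSS* 55(3), 1997.
8. V. Dani, T. P. Hayes. How to wake up your neighbors: safe and nearly optimal generic energy conservation in radio networks. *DISC* 2022. arXiv:2205.12830.
9. J. Fakcharoenphol, S. Rao, K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. *JCSS* 69(3), 2004.
10. M. Ghaffari, A. Trygub. A near-optimal low-energy deterministic distributed SSSP with ramifications on congestion and APSP. *PODC* 2024. arXiv:2409.15470.
11. D. R. Kowalski, A. Pelc. Broadcasting in undirected ad hoc radio networks. *Distributed Computing* 18(1), 2005.
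12. G. L. Miller, R. Peng, A. Vladu, S. C. Xu. Improved parallel algorithms for spanners and hopsets. *SPAA* 2015.
13. G. L. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. *SPAA* 2013.
14. I. Newman. Private vs. common random bits in communication complexity. *Information Processing Letters* 39(2), 1991.
15. C. Newport. Radio network lower bounds made easy. *DISC* 2014.
16. M. Thorup, U. Zwick. Approximate distance oracles. *JACM* 52(1), 2005.
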